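\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ts}{\medskip\noindent{\bf Proof.}$\;\;$}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\CC}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\tr}{{\rm tr}}

\begin{document}

\title{Hessians and the periods of cubic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hessian of a general cubic hypersurface has a Calabi-Yau desingularization. We decompose its cohomology into irreducible variations of Hodge structure. The transcendental part has maximal monodromy and satisfies the local Torelli theorem, and it has an analogue for hypersurfaces of any degree. We prove that a very general cubic of large dimension is determined by the rational Hodge structure of its Hessian. For a cubic threefold we show that the Jacobian of the singular curve of the Hessian splits.
\end{abstract}

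\maketitle

Two period maps are known to describe the moduli space of cubic surfaces. One takes values in a ball quotient \cite{ACT}. The other uses the K3 surface which desingularizes the Hessian. Its transcendental lattice has rank six in general \cite{DK}, and Dardanelli and van Geemen \cite{DvG} determined how this lattice changes along the natural subvarieties of the moduli space. Their main tool is the Sylvester form, which is not available for cubics in more than four variables. The singularities of the higher dimensional Hessians were studied by Adler \cite{AR} and by Bricalli, Favale and Pirola \cite{BFP}, \cite{BFP2}. The problem of recovering a form from the equation of its Hessian was raised in \cite{CO}.

In this paper we study the Hodge structure of the Hessian of a cubic in any number $n$ of variables. Our main result is a Torelli theorem: for $n$ sufficiently large, a very general cubic hypersurface is determined by the rational Hodge structure on the middle cohomology of its desingularized Hessian (Theorem \ref{torelli}). We do not compute the bound on $n$, and we leave the question open for the smaller values $n\geq 5$.

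The starting point is that the symmetric group $S_3$ acts on this cohomology, although only an involution is visible on the Hessian. The resulting three summands are irreducible. One of them is the transcendental part. It is of Calabi-Yau type, its second Hodge number is the number of moduli of cubics, and its monodromy is Zariski dense in the symplectic or orthogonal group. The same construction gives such a variation for hypersurfaces of any degree (Theorems \ref{local} and \ref{monodromy}). Another summand takes the place of the Sylvester pentahedron. For a cubic threefold it is an abelian variety of dimension ten, and we find it in the Jacobian of Adler's curve of genus $26$ (Theorem \ref{adler}).

In the last two sections we recover the cubic from this Sylvester summand. As in \cite{Do} and \cite{Vo} we use the infinitesimal variation of Hodge structure. The difficulty is to control the syzygies of the polar quadrics when there are more quadrics than variables. We do this by a positivity argument of Bochner type, applied to a cubic with random coefficients.

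\section{The polar hypersurface and the Hessian}

\subsection{The polar hypersurface}\label{polar}
Let $V=\CC^n$, with basis $e_1,\ldots,e_n$. We identify a form $F\in S^dV^*$ with the corresponding symmetric multilinear form. We put
$$
w=(d-2)(n-1)-1
$$
and we assume throughout that $w\geq 2$. For cubics this means $n\geq 4$. The polar hypersurface of $F$ is
$$
W_F:\quad F(x^1,\ldots,x^d)=0\qquad(\subset P=\PP(V)^d).
$$
It is the inverse image of a hyperplane under the finite map
$$
\nu:P\longrightarrow \PP(S^dV),\qquad (x^1,\ldots,x^d)\longmapsto x^1\cdots x^d.
$$
By Bertini's theorem, the open set $U\subset S^dV^*$ where $W_F$ is smooth is not empty.

A point is singular on $W_F$ iff the $d$ linear forms obtained by omitting one argument from $F(x^1,\ldots,x^d)$ all vanish. In particular, for $F\in U$ the hypersurface $X_F\subset\PP(V)$ defined by $F$ is smooth. We write
$$
A=\CC[x_1,\ldots,x_n]/(\partial F/\partial x_1,\ldots,\partial F/\partial x_n)
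$$
for its Jacobian ring. Thus $A_d=S^dV^*/\mathfrak{gl}(V)\cdot F$ is the tangent space to the moduli of hypersurfaces.

\subsection{The Hessian}\label{hessian}
For a cubic $F\in U$ let
$$
Z_F:\quad F(x,y,e_1)=\ldots=F(x,y,e_n)=0\qquad(\subset \PP(V)\times\PP(V)).
$$
The smoothness of $W_F$ says that these $n$ divisors meet transversally. So $Z_F$ is smooth and connected, of dimension $w=n-2$, with trivial canonical bundle. The first projection maps $Z_F$ onto the Hessian $\det F(x,\cdot,\cdot)=0$ and its fibers are linear spaces. Hence $Z_F$ is a desingularization of the Hessian (cf.\ \cite{AR}, \cite{BFP}). For $n=4$ it is the Hessian K3 surface.

\subsection{The action of the symmetric group}\label{action}
Let $N=d(n-1)$ be the dimension of $P$. For $F\in U$ we consider the vanishing cohomology of $W_F$, with a Tate twist:
$$
H_F=\ker\big(H^{N-1}(W_F,\QQ)\longrightarrow H^{N+1}(P,\QQ)\big)(n-1).
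$$
These groups form a polarized variation of Hodge structure $H$ of weight $w$ on $U$. The group $S_d$ acts on $W_F$, and we multiply its action on $H$ by the character ${\rm sgn}^{n-1}$. For an irreducible representation $\lambda$ of $S_d$ let $H_\lambda={\rm Hom}_{S_d}(\lambda,H)$. We denote the invariant part by $T$.

For $d=3$ we write $M$ and $\Sigma$ for the $H_\lambda$ given by the two dimensional representation and by the sign representation:
$$
H\cong T\oplus M^{2}\oplus\Sigma .
$$
We call $\Sigma$ the Sylvester part, see Remark \ref{surfaces}. The projection of $W_F$ to the first two factors has fiber $\PP^{n-1}$ over $Z_F$ and $\PP^{n-2}$ elsewhere. The usual computation of the cohomology of such a variety (the Cayley trick) gives
$$
H^{n-2}(Z_F,\QQ)\cong H_F\oplus H^{n-2}(\PP(V)\times\PP(V),\QQ).
$$

The complement of $U$ is defined by the hyperdeterminant, whose factors on symmetric tensors were found by Oeding \cite{Oe}. The relation between triangles and singular points of $Z_F$ is in \cite{AR} and \cite{BFP}. We need the following facts.

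\subsection{Lemma}\label{nodes}
\begin{enumerate}
\item Let $F$ be a general point of the hypersurface $\Delta$ of singular forms. Then $W_F$ has exactly one singular point. It is a node and it lies on the diagonal.
\item For $d=3$ the complement of $U$ is the union of $\Delta$ and one other irreducible hypersurface $\Theta$. For general $F\in\Theta$ the singular points of $W_F$ are six nodes, which form an $S_3$-orbit.
\end{enumerate}

\ts
Let $F$ be general among the forms singular at $p$, so that $b=F(p,\ldots,p,\cdot,\cdot)$ is non-degenerate on $V/\CC p$. The base locus on $P$ of this linear system consists of the points $(p,\ldots,p,y)$ and their permutations. For $y\neq p$ these are smooth on $W_F$, since $b(y,\cdot)\neq 0$. At $(p,\ldots,p)$ the local equation begins with $\sum_{i<j}b(u^i,u^j)$, which is non-degenerate. Now (1) follows from Bertini's theorem.

Let $d=3$ and let $(x,y,z)$ be singular on $W_F$, that is,
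$$
F(x,y,\cdot)=F(y,z,\cdot)=F(z,x,\cdot)=0.
$$
If, say, $z=sx+ty$, then $sF(x,x,\cdot)=tF(y,y,\cdot)=0$, so $F\in\Delta$. The independent triples form an \'etale cover, of degree six, of the open $GL(V)$-orbit in $\nu(P)$. Let $\Theta$ be the cone over the dual variety of $\nu(P)$. Then $\Delta\cup\Theta$ is the complement of $U$.

Take $F=\sum_{i=1}^3(x_i^3+3x_ib)$, with $b$ a non-degenerate quadratic form in $x_4,\ldots,x_n$. The local equation of $W_F$ at $(e_1+u,e_2+v,e_3+t)$, where $u_1=v_2=t_3=0$, begins with
$$
u_3v_3+u_2t_2+v_1t_1+b(u,v)+b(u,t)+b(v,t).
$$
This is non-degenerate, so $\Theta$ is a hypersurface. By biduality its general point is tangent to the open orbit at a single point, and the contact is a node. Finally $\Theta\neq\Delta$, because $\Theta$ contains the Fermat cubic.
\qed

\section{The period map}

\subsection{Residues}\label{residues}
Let $J$ be the ideal in $\CC[x^1,\ldots,x^d]$ generated by the $dn$ partial derivatives of the multilinear form $F$. Let $R_k$ be the part of multidegree $(k,\ldots,k)$ of the quotient ring, and let $\Omega$ be the product of the standard forms on the $d$ factors of $P$. By \cite{BC}, section 10, the map
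$$
R_k\longrightarrow H_F^{w-k,k},\qquad G\longmapsto {\rm Res}\,\frac{G\,\Omega}{F^{n+k}}
$$
is an isomorphism for all integers $k$ with $2k\neq w+1$. In particular $W_F$ is a Fano manifold whose Hodge structure is of Calabi-Yau type; see \cite{IM} for other examples.

The group $S_d$ acts on $\Omega$ by ${\rm sgn}^{n-1}$, so with our convention these maps are $S_d$-equivariant. Differentiating with respect to $F$ shows that the derivative of the period map in a direction $\xi\in S^dV^*$ is induced by the multiplication $-(n+k)\xi:R_k\to R_{k+1}$.

\subsection{Theorem}\label{local}
For every $F\in U$ the space $H_F^{w,0}$ has dimension one and lies in $T_F\otimes\CC$. The derivative of the period map of $T$ gives an isomorphism
$$
A_d\stackrel{\cong}{\longrightarrow}{\rm Hom}(T_F^{w,0},T_F^{w-1,1}).
$$
For $d=3$ we have moreover
$$
h^{w-1,1}(T)=\binom n3,\qquad h^{w-1,1}(M)=\frac{(n^2-1)(n-3)}{3},\qquad \Sigma_F^{w-1,1}=\Lambda^3V^* .
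$$

\ts
We have $R_0=\CC$, and $R_1$ is the cokernel of the $S_d$-equivariant map
$$
\mathfrak{gl}(V)^{d}\longrightarrow (V^*)^{\otimes d},\qquad
(\phi_j)\longmapsto \sum_jF(x^1,\ldots,\phi_jx^j,\ldots,x^d).
$$
Taking invariants gives $R_1^{S_d}=A_d$, which proves the first two statements.

Let $d=3$. Then $\dim A_3=\binom n3$. The sign representation does not occur in $\mathfrak{gl}(V)^3$, so the sign part of $R_1$ is $\Lambda^3V^*$. The two dimensional representation has multiplicity $n(n^2-1)/3$ in $(V^*)^{\otimes 3}$ and $n^2$ in $\mathfrak{gl}(V)^3$. It remains to show that an endomorphism with $F(\phi x,y,z)=F(x,\phi y,z)$ for all $x,y,z$ is scalar. If it is not, we may assume that $\phi$ is singular and non-zero. Then $\PP(\ker\phi)\times\PP({\rm im}\,\phi)$ lies in $Z_F$ and has dimension $n-2$. So it is equal to $Z_F$, which is impossible as $Z_F$ has trivial canonical bundle.
\qed

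\subsection{Proposition}\label{irreducible}
Each local system $H_\lambda\otimes\CC$ is either zero, or irreducible and non-trivial.

\ts
We use Brylinski's theorem (\cite{Br}, see also \cite{KW}, Ch.\ IV). It states that the perverse cohomology in degree zero of the Radon transform is an equivalence between the categories of perverse sheaves, modulo constant ones, on a projective space and on its dual.

The map $\nu$ is finite, $P$ is smooth, and $\nu$ is generically an $S_d$-cover of its image. So $\nu_*\CC[N]$ is the intersection complex of the regular representation of $S_d$, and ${\rm Hom}_{S_d}(\mu,\nu_*\CC[N])$ is a simple perverse sheaf for each irreducible $\mu$. Its transform therefore has at most one non-constant simple constituent. On $U$ this transform is the local system ${\rm Hom}_{S_d}(\mu,H^{N-1}(W_F,\CC))$. Hence $H_\lambda\otimes\CC$ has at most one non-trivial constituent.

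By \cite{D1} the local system $H$ is semisimple, and its invariants come from the universal hypersurface. That hypersurface is a projective bundle over $P$, so the invariant classes are restrictions of classes on $P$. No non-zero class of this kind lies in $H$.
\qed

\subsection{Theorem}\label{monodromy}
The monodromy group of $T$ is Zariski dense in the symplectic group if $w$ is odd, and in the orthogonal group if $w$ is even. If $d=3$ and $n\geq 5$, the same holds for $\Sigma$.

In particular, for a very general cubic, $T_F$ is the transcendental part of $H^{n-2}(Z_F,\QQ)$, that is, the smallest rational Hodge substructure whose complexification contains $H^{n-2,0}$.

\ts
We use a lemma of Deligne (\cite{D2}, 4.4.2). An irreducible algebraic subgroup of a complex symplectic group which contains a non-trivial transvection is the whole group. An irreducible algebraic subgroup of a complex orthogonal group which contains a reflection is finite or is the whole group.

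The finite case cannot occur for us. Indeed, by the theorem of the fixed part the Hodge decomposition would be monodromy invariant. This contradicts Proposition \ref{irreducible}, since $T$, and $\Sigma$ for $w\geq 3$, have at least two non-zero Hodge numbers.

By Lemma \ref{nodes} the monodromy around $\Delta$ is the Picard-Lefschetz transformation in one vanishing cycle $\delta$. We have $\delta\neq 0$, because the vanishing cycles for the Segre embedding of $P$ are conjugate up to sign and span $H_F\neq 0$. The group $S_d$ acts on the vanishing sphere through its determinant on the tangent space of $P$ at the node, which is ${\rm sgn}^{n-1}$. Hence $\delta\in T_F$. This proves the statement for $T$, and shows that the monodromy around $\Delta$ is trivial on the other $H_\lambda$.

For $d=3$ the monodromy around $\Theta$ is
$$
a\longmapsto a\pm\sum_{\sigma\in S_3}(a,\sigma\delta')\,\sigma\delta',
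$$
with $\delta'$ the vanishing cycle of one of the six nodes. On $\Sigma_F$ it is $a\mapsto a\pm6(a,\delta'')\delta''$, where $\delta''$ is the projection of $\delta'$ to $\Sigma_F$. It is not the identity, since $\pi_1(U)$ is generated by loops around $\Delta$ and $\Theta$ and $\Sigma$ is non-trivial. So it is a transvection or a reflection.

A Hodge substructure at a very general point is preserved by a subgroup of finite index of the monodromy group. As $T$ has rank at least three, it follows that $T_F$ is simple for very general $F$.
\qed

\section{Cubic surfaces and cubic threefolds}

\subsection{Remark}\label{surfaces}
For cubic surfaces, $T$, $M$ and $\Sigma$ have rank $6$, $5$ and $4$. The first is spanned by the lattice $T_{gen}$ of \cite{DK} and \cite{DvG}, and the other two are of type $(1,1)$. The monodromy permutes the five faces of the Sylvester pentahedron, and the curves over its ten vertices span a representation of $S_5$ with summands of dimension $1$, $4$ and $5$. By Proposition \ref{irreducible}, $\Sigma$ is the summand of dimension $4$. It is thus the local system of formal sums of faces with total coefficient zero, which explains its name.

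\subsection{Adler's curve}
For cubic threefolds, Theorem \ref{local} gives the Hodge numbers
$$
T:\ (1,10,10,1),\qquad M:\ (0,16,16,0),\qquad \Sigma:\ (0,10,10,0).
$$
For general $F$ the singular locus of the Hessian is a smooth irreducible curve $C$ of genus $26$, along which $F(x,\cdot,\cdot)$ has rank three (\cite{AR}, Appendix IV). Its inverse image $D\subset Z_F$ is a $\PP^1$-bundle over $C$.

Let $f$ be a fiber of $D$ and let $h_1,h_2$ be the hyperplane classes, which generate the Picard group of $Z_F$. From $Df=-2$, $Dh_1^2=0$, $h_1^3=5$ and $h_1^2h_2=10$ we get $D=4h_1-2h_2$. The image $D'$ of $D$ under $(x,y)\mapsto(y,x)$ therefore has $D'f=4$. So the cycle $D\cdot D'$ is an effective symmetric correspondence of degree four in $C\times C$. Let $\tau$ be the endomorphism of the Jacobian $J(C)$ which it defines.

\subsection{Theorem}\label{adler}
For a general cubic threefold we have
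$$
H^1(C,\QQ)(-1)\cong M_F\oplus\Sigma_F,\qquad (\tau+1)(\tau-2)=0.
$$
The kernels of $\tau+1$ and $\tau-2$ have dimension $16$ and $10$. For very general $F$ their identity components are simple abelian varieties.

\ts
The cylinder map $H^1(C,\QQ)(-1)\to H^3(Z_F,\QQ)$ defined by $D$ multiplies the intersection form by $Df=-2$, so it is injective. Its image is a local subsystem of rank $52$ in a sum of irreducible local systems of rank $22$, $32$, $32$ and $20$. Hence it is isomorphic to $M\oplus\Sigma$.

Since $\tau$ commutes with the monodromy, it acts on these summands by integers $a$ and $b$. We have $|a|,|b|\leq 4$, as the correspondence is effective of degree four. The correspondence does not meet the diagonal, because $X_F$ is smooth. The Lefschetz formula gives $32a+20b=8$, so $(a,b)=(-1,2)$.

The monodromy group is generated by unipotent elements, so its Zariski closure is connected. Thus $M$ and $\Sigma$ stay irreducible under subgroups of finite index, which gives the last statement.
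\qed

\section{Syzygies of the polar quadrics}\label{syzygies}

\subsection{A cubic with random coefficients}
From now on $d=3$. For a real cubic form let $F_m$ be the symmetric matrix of $F(\cdot,\cdot,e_m)$. We give the space of $n\times n$ matrices the Hilbert-Schmidt norm and define two operators on it:
$$
\Phi(Y)=\sum_mF_mYF_m,\qquad \Pi(Y)=\frac{\tr\,Y}{n}\,I.
$$
The next lemma provides a cubic for which $\Phi$ is a quantum expander, in the sense of \cite{Ha}.

\subsection{Lemma}\label{expander}
Let $\epsilon>0$. For all sufficiently large $n$ there is a real cubic form such that $\tr(F_kF_l)=\delta_{kl}$ and such that $\Phi-\Pi$ has operator norm at most $\epsilon$.

\ts
We index the basis by $\ZZ/n\ZZ$. For each unordered triple with $i+j+k=0$, repetitions allowed, choose a sign $\sigma_{ijk}$, uniformly and independently. Put $F(e_i,e_j,e_k)=\sigma_{ijk}/\sqrt n$ for these triples and $0$ for all others. Then $\tr(F_kF_l)=\delta_{kl}$.

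For each $s$, the operator $\Phi$ maps the span of the matrix units $E_{i,i-s}$ to the span of the $E_{j,j+s}$. It does so by the matrix
$$
B_s(j,i)=\frac1n\,\sigma_{m,i,j}\,\sigma_{m,i-s,j+s},\qquad m=-i-j.
$$
For $s=0$ this is $\Pi$. For $s\neq 0$ the fourth power of the operator norm of $B_s$ is at most
$$
t_s=\sum_{i,i',j,j'}B_s(j,i)B_s(j,i')B_s(j',i)B_s(j',i').
$$
A term has expectation zero unless the sign $\sigma_{m,i,j}$ occurs in it more than once. This requires that $i=j+s$, or that one of $i',i'-s,j',j'+s$ lies in $\{m,i,j\}$. So the expectation of $t_s$ is at most $13/n$.

There are at most $n^2$ signs. Each occurs in at most $12$ entries of $B_s$, so changing it changes $t_s$ by $O(n^{-2})$. By the bounded differences inequality \cite{McD}, the probability that $t_s>13/n+\epsilon^4/2$ is at most $e^{-cn^2}$, where $c>0$ depends only on $\epsilon$. For large $n$ there is thus a choice of signs with $t_s\leq\epsilon^4$ for all $s\neq0$.
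\qed

\subsection{Koszul and Euler relations}
A relation $\sum q_\alpha h_\alpha=0$ between polynomials $q_\alpha$ is a Koszul relation if $h_\alpha=\sum_\beta c_{\alpha\beta}q_\beta$ for a skew matrix of polynomials $c$.

We consider the $n$ polar quadrics $F(x,x,e_k)$, and also the $3n$ quadrics $F(x^a,x^b,e_k)$ in two vector variables $x^1,x^2$. We write a relation between the latter as
\begin{equation}\label{relation}
\sum_{a,b=1}^2F(x^a,x^b,h^{ab})=0,
\end{equation}
where the $h^{ab}=h^{ba}$ are polynomials with values in $V$. The symmetry of $F$ gives the relations
$$
h^{ab}=\sum_cu^{abc}x^c,\qquad u^{abc}=u^{bac},\qquad u^{abc}+u^{bca}+u^{cab}=0,
$$
with scalar polynomials $u^{abc}$. We call these Euler relations.

\subsection{Proposition}\label{bochner}
For $n$ sufficiently large, a general cubic form $F$ has the following properties.
\begin{enumerate}
\item Let $V_0\subset V$ be any subspace of codimension at most $16$. Every relation between the restrictions to $V_0$ of the polar quadrics, with coefficients of degree at most two, is a Koszul relation.
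\item Every relation (\ref{relation}) with quartic coefficients is the sum of a Koszul relation and an Euler relation.
\end{enumerate}

\ts
Both properties express the exactness of complexes which depend algebraically on $F$ and $V_0$. As the Grassmannians are complete, they are open conditions on $F$. So it suffices to verify them for the cubic of Lemma \ref{expander}, with $\epsilon=1/400$ and $n\geq 400$. For unit vectors $u,v\in V$ this cubic satisfies
\begin{equation}\label{small}
\sum_m|F(u,v,e_m)|^2=u^t\,\Phi(v\bar v^t)\,\bar u\leq \frac1n+\epsilon\leq2\epsilon .
\end{equation}

We use the hermitian product on polynomials in orthonormal coordinates $t_i$ for which $\partial_i=\partial/\partial t_i$ is adjoint to multiplication by $t_i$. A form $h$ of degree $e$ has $\sum\|\partial_ih\|^2=e\|h\|^2$. Let $q_\alpha=\frac12\sum(Q_\alpha)_{ij}t_it_j$ be quadrics, with $Q_\alpha$ symmetric, and let $q_\alpha^*$ be the adjoint of multiplication by $q_\alpha$. Then
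$$
q_\beta^*q_\alpha=q_\alpha q_\beta^*+\sum_{i,j}(Q_\alpha\bar Q_\beta)_{ij}\,t_i\partial_j+\frac12\tr(Q_\alpha\bar Q_\beta).
$$
Let $h=(h_\alpha)$ be a relation of degree $e$ which is orthogonal to the Koszul relations. This means that $q_\beta^*h_\alpha=q_\alpha^*h_\beta$. Expanding $\|\sum q_\alpha h_\alpha\|^2=0$ we get
\begin{equation}\label{identity}
0=\sum_{\alpha,\beta}\|q_\beta^*h_\alpha\|^2+\rho_1+\rho_2,
\end{equation}
where
$$
\rho_1=\sum(Q_\alpha\bar Q_\beta)_{ij}\langle\partial_jh_\alpha,\partial_ih_\beta\rangle,
\qquad
\rho_2=\frac12\sum\tr(Q_\alpha\bar Q_\beta)\langle h_\alpha,h_\beta\rangle .
$$
To estimate $\rho_1$ we put $[Y,Y']=\sum\langle Y_{il},Y'_{li}\rangle$ for matrices of polynomials. Lemma \ref{expander} gives
\begin{equation}\label{gap}
\Big|\,[\Phi(Y),Y']-\frac1n\langle\tr\,Y,\tr\,Y'\rangle\Big|\leq\epsilon\,\|Y\|\,\|Y'\|.
\end{equation}

We prove (1). Choose an orthonormal basis $u_1,\ldots,u_n$ of $V$ whose first $r$ vectors span $V_0$, and let $Q_k=(F(u_i,u_j,e_k))_{i,j\leq r}$. By (\ref{small}), for $c\in V$ we have
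$$
\sum_{i,j\leq r}|F(u_i,u_j,c)|^2\geq(1-64\epsilon)|c|^2.
$$
Therefore $\rho_2\geq(\frac12-32\epsilon)\|h\|^2$. Let $Y=\sum_{k,j}(\partial_jh_k)\,e_k\bar u_j^t$, so that $\|Y\|^2=e\|h\|^2$. Let $G_m$ be the matrix of $F(\cdot,\cdot,u_m)$ in the standard basis. Then
$$
\rho_1=\sum_{m\leq r}[G_mY\bar G_m,Y]=[\Phi(Y),Y]-\sum_{m>r}[G_mY\bar G_m,Y].
$$
The first term is at least $-\epsilon\|Y\|^2$ by (\ref{gap}). Each of the others has absolute value at most $2\epsilon\|Y\|^2$ by (\ref{small}). As $e\leq2$, we find
$$
\rho_1+\rho_2\geq(\tfrac12-98\epsilon)\|h\|^2,
$$
and (\ref{identity}) forces $h=0$.

We prove (2). Let $s_\mu$ be an orthonormal basis of the real symmetric $2\times2$ matrices. We take $Q_{k\mu}=s_\mu\otimes F_k$, and we write the coordinates of $h^{ab}$ as $h^{ab}_k=\sum_\mu(s_\mu)_{ab}h_{k\mu}$. Let $Y^{abc}$ be the matrix $(\partial h^{ab}_k/\partial x^c_j)_{k,j}$. Then
$$
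\rho_2=\frac12\|h\|^2,\qquad \rho_1=\sum_{a,b,c}[\Phi(Y^{acb}),Y^{bca}],\qquad
\sum_{a,b,c}\|Y^{abc}\|^2=4\|h\|^2.
$$
Assume that $h$ is also orthogonal to the Euler relations. Then $\sum\langle\tr\,Y^{abc},u^{abc}\rangle=0$ for all admissible $u$, which means that $\tr\,Y^{abc}$ is symmetric in $a,b,c$. So the trace terms in (\ref{gap}) are non-negative and $\rho_1\geq-4\epsilon\|h\|^2$. Again (\ref{identity}) forces $h=0$.
\qed

\subsection{Corollary}\label{free}
Let $F\in U$ be as in Proposition \ref{bochner}.
\begin{enumerate}
\item For any $L\subset V^*$ of dimension at most $16$, the graded $\CC[L]$-module $A$ agrees with a free module in degrees at most four.
\item Let $1\leq k\leq3$ and let $\theta:V^*\to A_k$ be a linear map with $\theta(\ell)m=\theta(m)\ell$ for all $\ell,m$. Then $\theta$ is multiplication by a unique element of $A_{k-1}$.
\end{enumerate}

\ts
The polar quadrics form a regular sequence. Hence ${\rm Tor}_1^{\CC[L]}(A,\CC)$ is their first Koszul homology on the subspace $L=0$. It vanishes in degrees at most four, which proves (1).

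For independent $\ell,m$, part (1) shows that $\theta(\ell)=c\ell$ and $\theta(m)=cm$ for some $c$. It also shows that $c$ is determined by $c\ell$. So $c$ does not depend on $m$.
\qed

\section{The Torelli theorem}

\subsection{The infinitesimal variation of the Sylvester part}
In this section $n$ is large. Let $E=\Lambda^3V^*$. By \ref{residues} and Theorem \ref{local}, the first component of the derivative of the period map of $\Sigma$ is, up to a scalar, the multiplication
$$
A_3\otimes E\longrightarrow R_2,\qquad \xi\otimes\eta\longmapsto\xi(x,y,z)\,\eta(x,y,z).
$$
We denote its kernel by $K_F$. We will recover $F$ from the tensors of rank four in $K_F$. The first step is to pass from $R_2$ to the ordinary Jacobian ring.

\subsection{Lemma}\label{contraction}
Let $F\in U$ be as in Proposition \ref{bochner} and let $\sum\xi_i\otimes\eta_i\in K_F$. Then for all $u,v\in V$ we have
$$
\sum_i\xi_i(x,x,x)\,\eta_i(x,u,v)=0\qquad{\rm in}\quad A_4 .
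$$

\ts
Lift the $\xi_i$ to cubic forms. The polynomial $\sum\xi_i\eta_i$ lies in $J$ and changes sign under transpositions of $x,y,z$. Averaging over $S_3$ we can write
\begin{equation}\label{cyclic}
\sum\xi_i\eta_i=F(x,y,g(x,y;z))+F(y,z,g(y,z;x))+F(z,x,g(z,x;y)).
\end{equation}
Here $g(x,y;z)$ has values in $V$, is bilinear and alternating in $x,y$, and is quadratic in $z$. Define $g_0,g_1,g_2$ by
$$
g(x,y;sx+ty)=s^2g_0+2st\,g_1+t^2g_2 .
$$
We claim that $g$ can be chosen with $g_0=0$.

The left hand side of (\ref{cyclic}) vanishes for $z=sx+ty$. The right hand side becomes $-st$ times
\begin{equation}\label{wronskian}
F(x,x,g_2)-2F(x,y,g_1)+F(y,y,g_0).
\end{equation}
So (\ref{wronskian}) vanishes. This is a relation of type (\ref{relation}) with quartic coefficients, and it is invariant under the action of $SL_2$ on the pair $(x,y)$. By Proposition \ref{bochner} and the reductivity of $SL_2$, it is the sum of an Euler relation and a Koszul relation whose skew matrix is $SL_2$-invariant. The space of such matrices is
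$$
{\mathcal K}=\big(\Lambda^2(V\otimes S^2\CC^2)\otimes S^2(V^*\otimes\CC^2)\big)^{SL_2}
\cong (S^2V\otimes S^2V^*)\oplus(\Lambda^2V\otimes\Lambda^2V^*).
$$

We first remove the Koszul part. For $\phi\in{\rm End}(V)=V\otimes V^*$ put
$$
g_\phi(x,y;z)=\big(F(y,z,\phi x)-F(z,x,\phi y)\big)\,\phi z .
$$
Its contribution to (\ref{cyclic}) has the form $(a-b)c+(b-c)a+(c-a)b$, so it is zero. This remains true if the $F(\cdot,\cdot,e_k)$ are replaced by arbitrary symmetric bilinear forms. Hence the relation (\ref{wronskian}) defined by $g_\phi$ is a Koszul relation, given by an element of $\mathcal K$ which does not depend on $F$. Polarizing in $\phi$ we get a linear map
$$
S^2(V\otimes V^*)\longrightarrow{\mathcal K},
$$
which is equivariant for the separate actions of $GL(V)$ on $V$ and on $V^*$. For the product of $u\otimes\ell$ and $v\otimes m$, the terms of $g_0$ which involve $F(x,x,\cdot)$ are, up to a scalar,
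$$
\ell(y)m(x)F(x,x,u)\,v+m(y)\ell(x)F(x,x,v)\,u .
$$
Neither the symmetric nor the skew part in $\ell,m$ of this expression vanishes identically. So the map is non-zero on both irreducible summands, and it is an isomorphism. After subtracting a linear combination of the $g_\phi$ from $g$, we may therefore assume that (\ref{wronskian}) is an Euler relation.

Now $g_0$ is a polynomial multiple of $x$. It has bidegree $(3,1)$ and vanishes for $y=x$. Thus $g_0=\theta(x,x,y)x$, where $\theta$ is trilinear, is symmetric in its first two arguments, and has $\theta(x,x,x)=0$. Put
$$
\psi(x,y,z)=\tfrac23\big(\theta(x,z,y)-\theta(y,z,x)\big).
$$
The cyclic sum of $\psi$ is zero and $\psi(x,y,x)=\theta(x,x,y)$. So subtracting $\psi(x,y,z)z$ from $g$ preserves (\ref{cyclic}) and makes $g_0=0$. This proves the claim.

With this choice, $g(x,y;z)$ vanishes whenever two of $x,y,z$ are equal. Substitute $y=x+su$ and $z=x+tv$ in (\ref{cyclic}). The three values of $g$ are divisible by $st$, and $\eta_i(x,y,z)=st\,\eta_i(x,u,v)$. Dividing by $st$ and putting $s=t=0$ shows that $\sum\xi_i(x,x,x)\eta_i(x,u,v)$ lies in the ideal of the polar quadrics.
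\qed

\subsection{Lemma}\label{rankfour}
Let $F\in U$ be as in Proposition \ref{bochner} and let $E'\subset E$ have dimension four. Then $K_F\cap(A_3\otimes E')\neq0$ iff $E'=\Lambda^3L$ for a four dimensional subspace $L\subset V^*$.

Let $\ell_1,\ldots,\ell_4$ be a basis of such an $L$ and put $\eta_i=(-1)^i\ell_1\wedge\ldots\hat\ell_i\ldots\wedge\ell_4$. Then
$$
K_F\cap(A_3\otimes\Lambda^3L)=\Big\{\sum_i q\ell_i\otimes\eta_i:\ q\in A_2\Big\}.
$$

\ts
The sum $\sum\ell_i(x)\eta_i(x,y,z)$ is a determinant with two equal rows, so it vanishes. The same holds with $\ell_i(y)$ or $\ell_i(z)$ in place of $\ell_i(x)$. Hence $\sum q\ell_i\otimes\eta_i\in K_F$. Conversely, if $\sum\xi_i\otimes\eta_i\in K_F$, then Lemma \ref{contraction} gives $\xi_i\ell_j=\xi_j\ell_i$ in $A_4$. By Corollary \ref{free}(1) we get $\xi_i=q\ell_i$ for some $q$, and these tensors are non-zero for $q\neq0$.

Now let $\eta_1,\ldots,\eta_4$ be a basis of any $E'$, and assume that $0\neq\sum\xi_i\otimes\eta_i\in K_F$. By Lemma \ref{contraction}, the vector $(\xi_i)$ annihilates over $A$ the matrix of linear forms $\eta_i(x,e_j,e_k)$, which has four rows. Suppose that a $4\times4$ submatrix has non-zero determinant. Its entries span a space of dimension at most $16$, so Corollary \ref{free}(1) gives $\xi_i=0$ for all $i$, a contradiction. Thus every $x\in V$ lies in the kernel of a non-zero $\eta\in E'$.

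The kernel of a non-zero $\eta\in E$ has codimension at least three, with equality only if $\eta$ is decomposable. Since $\dim\PP(E')=3$, it follows that all elements of $E'$ are decomposable. So either $E'=\Lambda^3L$, or all elements of $E'$ have a common factor $\ell\wedge m$. In the second case the kernels do not cover $V$.
\qed

\subsection{Proposition}\label{variational}
Let $F,F'\in U$ be as in Proposition \ref{bochner}, with Jacobian rings $A$ and $A'$. Assume that there are linear isomorphisms $\alpha:A_3\to A_3'$ and $\beta:E\to E$ such that
$$
(\alpha\otimes\beta)(K_F)=K_{F'}.
$$
Then $F$ and $F'$ are projectively equivalent.

\ts
By Lemma \ref{rankfour}, $\beta$ permutes the subspaces $\Lambda^3L$. So it preserves their union, which is the cone of decomposable forms. As $n\neq6$, Chow's theorem \cite{Ch} shows that $\beta$ is induced by an element of $GL(V)$. After a change of coordinates in $F'$ we may assume that $\beta$ is the identity.

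The second part of Lemma \ref{rankfour} now gives $\alpha(q\ell)m=\alpha(qm)\ell$ for all $q\in A_2$ and $\ell,m\in V^*$. We apply Corollary \ref{free}(2) to $A'$ three times. First, $\alpha(q\ell)=\alpha_2(q)\ell$ for a linear map $\alpha_2:A_2\to A_2'$. Next, $\alpha_2(\ell m)m'=\alpha_2(\ell m')m$, so $\alpha_2(\ell m)=\alpha_1(\ell)m$ for a linear map $\alpha_1$. Finally $\alpha_1(\ell)m=\alpha_1(m)\ell$, so $\alpha_1$ is a scalar.

Thus $\alpha$ is induced by a non-zero scalar on $S^3V^*$, and the Jacobian ideals of $F$ and $F'$ agree in degree three. Two cubic forms with this property are projectively equivalent (\cite{Do}, Prop.\ 1.1).
\qed

\subsection{Theorem}\label{torelli}
There is an integer $n_0$ with the following property. Let $F$ be a very general cubic form in $n\geq n_0$ variables and let $F'\in U$ be arbitrary. If there is an isomorphism of rational Hodge structures
$$
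H^{n-2}(Z_F,\QQ)\cong H^{n-2}(Z_{F'},\QQ),
$$
then the cubic hypersurfaces $X_F$ and $X_{F'}$ are projectively equivalent. The same conclusion holds if $\Sigma_F\cong\Sigma_{F'}$.

\ts
We begin with the second statement. By the algebraicity of Hodge loci \cite{CDK}, the pairs with $\Sigma_F\cong\Sigma_{F'}$ are the images of countably many morphisms
$$
(p_1,p_2):B\longrightarrow U\times U,
$$
where $B$ is an irreducible variety and $p_1^*\Sigma\cong p_2^*\Sigma$ as variations of Hodge structure. We may assume that the image of $B$ is stable under $GL(V)$ acting on the second factor. Since $F$ is very general, only those $B$ with $p_1$ dominant matter. Smooth hypersurfaces are stable, so the projectively equivalent pairs form a closed subset of $U\times U$. It therefore suffices to treat a general point $b\in B$, whose image we denote again by $(F,F')$.

Let $t_1:T_bB\to A_3$ and $t_2:T_bB\to A_3'$ be the maps induced by $p_1$ and $p_2$. The first is surjective. The isomorphism of variations gives $\beta\in GL(E)$ such that, for all $\kappa\in T_bB\otimes E$,
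$$
(t_1\otimes1)\kappa\in K_F\quad\Longleftrightarrow\quad(t_2\otimes\beta)\kappa\in K_{F'}.
$$
By Lemma \ref{contraction} and Corollary \ref{free}(1), $K_F$ contains no tensor of rank one. Hence $\ker t_2\subset\ker t_1$. As $\dim A_3=\dim A_3'$, it follows that $t_2=\alpha t_1$ for an isomorphism $\alpha$. In particular $p_2$ is dominant, so $F'$ also satisfies Proposition \ref{bochner}. Now Proposition \ref{variational} shows that $F$ and $F'$ are equivalent.

For the first statement, polarizable Hodge structures form a semisimple category, so $H_F\cong H_{F'}$ by \ref{action}. As above we obtain $B$, with $p_1$ dominant and $p_1^*H\cong p_2^*H$. We may shrink it to be smooth. By Theorem \ref{local} the period map on $B$ has rank $\binom n3$, so $p_2$ is dominant too. The images of $\pi_1(B)$ in $\pi_1(U)$ thus have finite index. By Theorem \ref{monodromy} the four variations $p_i^*T$ and $p_i^*\Sigma$ are simple. In
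$$
p_1^*T\oplus p_1^*M^2\oplus p_1^*\Sigma\;\cong\;p_2^*T\oplus p_2^*M^2\oplus p_2^*\Sigma,
$$
each side has exactly one simple constituent which has odd multiplicity and has $h^{w,0}=0$. Hence $p_1^*\Sigma\cong p_2^*\Sigma$, and we are in the case already treated.
\qed

\subsection{Remark}
For cubic surfaces $\Sigma$ has finite monodromy, and all the moduli are carried by $T$. In higher dimensions Theorem \ref{local} shows that the period map of $T$ is still an immersion on the moduli stack. We do not know whether $T_F$ alone determines a very general cubic.

\end{document}
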